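\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem*{assumptions}{Assumptions}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Separation, Sharp Rates and a Central Limit Theorem for\\ Multiple-Track Smoothing by Penalized $k$-Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several trajectories can be estimated from unlabeled observations by minimizing a $k$-means cost with a Sobolev penalty of order $s$. Thorpe and Johansen obtained the rate $n^{-1/2}$ in $H^s$ under two hypotheses: the estimated tracks are constrained to stay apart, and the limiting cost has a positive definite second derivative near its minimizer. For Gaussian and other analytic noise laws we remove both hypotheses for almost every set of true tracks. We also replace the rate by a central limit theorem, valid in $H^\sigma$ for the optimal range $\sigma<2s-\frac12$. An exceptional set is unavoidable, as we give a Gaussian model with rate $n^{-1/6}$. For general noise we find a necessary and sufficient condition for the rate $n^{-1/2}$, and we prove that the tracks separate automatically precisely when the dimension is at least two or $s=1$.
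\end{abstract}

\section{Introduction}

Suppose that $k$ moving targets are observed at random times and that the observations carry no labels. To recover the trajectories one has to sort the observations and smooth them at the same time. Following Thorpe and Johansen~\cite{TJ}, we model the data $(t_i,y_i)\in[0,1]\times\R^d$ by
\begin{equation}\label{eq:model}
y_i=\mu^\dagger_{\varphi(i)}(t_i)+\epsilon_i .
\end{equation}
The times $t_i$ have density $\phi_T$, the errors $\epsilon_i$ have density $\phi_0$, the hidden label $\varphi(i)$ equals $j$ with probability $p_j$, and all these variables are independent. The estimator $\mu^n$ minimizes
\[
f_n(\mu)=\frac1n\sum_{i=1}^n\min_j|y_i-\mu_j(t_i)|^2+\lambda\sum_{j=1}^k\|\nabla^s\mu_j\|_{L^2}^2
\]
over
\[
\Theta_\delta=\{\mu\in(H^s)^k:\ |\mu_j(t)-\mu_l(t)|\ge\delta\text{ for all }t\text{ and }j\ne l\}.
\]
The $k$-means algorithm itself works with $\delta=0$. As in~\cite{TJ}, $\lambda>0$ is fixed. The target of $\mu^n$ is therefore a minimizer $\mu^\infty$ of $f_\infty=\E f_n$, which in general differs from $\mu^\dagger$.

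Weak convergence of the minimizers was shown for bounded noise in~\cite{TTJC}. For unbounded noise and $\delta>0$, the results of~\cite{TJ} are almost sure weak convergence along subsequences, strong convergence in probability, and the rate $O_p(n^{-1/2})$ in $H^s$. The last two assume that the density of $y$ decays like $|y|^{-\beta}$ with $\beta>d+3$. The rate also assumes that the second derivative of $f_\infty$ is uniformly positive definite near $\mu^\infty$. The authors expected, but did not prove, that the tracks would stay apart without being constrained to do so~\cite[Section~3]{TJ}.

We know of no later improvement for this problem. The Hessian condition goes back to Pollard's central limit theorem for Euclidean $k$-means~\cite{P82} and is still assumed in recent extensions such as~\cite{Guan}. Slower rates under a singular Hessian are known in that setting~\cite{SB,Rad}, and~\cite{Lev} gives fast rates in Hilbert spaces under a margin condition. General consistency results appear in~\cite{Jaffe,BJZ} and, for sparsely observed curves, in~\cite{YT}. For convex losses, asymptotic normality of penalized kernel estimators with a nonvanishing penalty is due to Hable~\cite{Hable}. Our loss is neither convex nor smooth.

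Our first result, Theorem~\ref{thm:conv}, is almost sure strong convergence for every $\delta\ge0$, with a second moment in place of the decay condition. Theorem~\ref{thm:sep} then settles the question of separation. If $d\ge2$ or $s=1$, minimizing tracks never meet, even when the true ones do. If $d=1$ and $s\ge2$, they can cross. In dimension $d\ge2$ the reason is that a collision at time $t_0$ would contribute $-c\int|t-t_0|^{-1}\dd t=-\infty$ to the second variation.

We next consider rates. Theorem~\ref{thm:rate} shows that the rate is $n^{-1/2}$ if and only if $f_\infty$ is nondegenerate at the single point $\mu^\infty$. Theorem~\ref{thm:clt} identifies the Gaussian limit, allowing for crossings. Theorem~\ref{thm:slow} shows that the rate can fail even with Gaussian noise and a unique minimizer.

The main result is Theorem~\ref{thm:main}, which has no separation constraint and no hypothesis on $f_\infty$. For analytic noise, for all $d,k,s,\lambda$, and for almost every $\mu^\dagger$, the minimizer $\mu^\infty$ is unique up to labels and
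\[
\sqrt n\,(\mu^n-\mu^\infty)\ \text{ converges in law to a centered Gaussian in }(H^\sigma)^k\text{ for all }\sigma<2s-\tfrac12 .
\]
Obtaining generic properties of minimizers from almost everywhere differentiability of a concave value function is a classical idea; see for example~\cite{Mane,DIL}. The difficulty here is that only the true tracks may be perturbed, and they enter the cost nonlinearly. We do not know whether analyticity of the noise can be dropped from this theorem.

Section~\ref{sec:prelim} collects preliminary material. Section~\ref{sec:conv} treats convergence and separation, Section~\ref{sec:rate} treats rates, and Section~\ref{sec:gen} proves the main result.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $d,s\ge1$ and $k\ge2$ are integers and $H^s=H^s([0,1];\R^d)$. We put $\cH=(H^s)^k$ and $J(\nu)=\|\nabla^s\nu\|_{L^2}^2$, and use the Hilbert norm $\|\nu\|^2=\|\nu\|_{L^2}^2+J(\nu)$ with inner product $\langle\cdot,\cdot\rangle$. The embedding of $\cH$ into $C^{s-1}$ is compact. Positive constants $c,C$ may change from line to line.

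The law of one observation is $P$, with density $\phi(t,y)=\phi_T(t)\sum_lp_l\phi_0(y-\mu_l^\dagger(t))$. The empirical measure is $P_n$, and $\G_n=\sqrt n(P_n-P)$. We write $Ph=\int h\dd P$ and use $\Rightarrow$ for weak convergence of laws.

Let $\cD\subset(\R^d)^k$ be the set of configurations with distinct entries. We call $t$ a \emph{collision time} of $\mu$ if $\mu(t)\notin\cD$. For $a\in(\R^d)^k$ define
\[
g(y,a)=\min_j|y-a_j|^2,\qquad \psi_j(y,a)=2(a_j-y)\,\mathbb{I}_{j=j(y,a)},
\]
where $j(y,a)$ is the smallest minimizing index. Put $g_\mu(t,y)=g(y,\mu(t))$ and $\psi_\mu(t,y)=\psi(y,\mu(t))$. Then $f_n(\mu)=P_ng_\mu+\lambda J(\mu)$ and $f_\infty(\mu)=Pg_\mu+\lambda J(\mu)$. On bounded sets $g(y,\cdot)$ is Lipschitz with constant $C(1+|y|)$.

\subsection{Variations at a Minimizer}

Define
\[
\Delta(y,a;v)=g(y,a)+\psi(y,a)\cdot v+|v|^2-g(y,a+v).
\]
Using the index $j(y,a)$ to bound $g(y,a+v)$ shows that $\Delta\ge0$. As a function of $v$, $\Delta$ is a maximum of convex quadratics and so is convex. The inequality $\Delta(y,a+v;\cdot)\ge0$ says that $\psi(y,a)-\psi(y,a+v)+2v$ is a subgradient at $v$.

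The next lemma is a quantitative version of the fact that the cell boundaries of an optimal quantizer carry no mass~\cite{GL}. It holds for any law $P$ with $P|y|^2<\infty$, so it also applies to $P_n$ and $f_n$.

\begin{lemma}\label{lem:var}
Let $\mu$ be a local minimizer of $f_\infty$ on $\cH$. For all $\nu\in\cH$,
\begin{gather}
P(\psi_\mu\cdot\nu)+2\lambda(\nabla^s\mu,\nabla^s\nu)_{L^2}=0,\label{eq:EL}\\
f_\infty(\mu+\nu)-f_\infty(\mu)=\lambda J(\nu)+P|\nu|^2-P\Delta(y,\mu(t);\nu(t)).\label{eq:exact}
\end{gather}
Let $\Delta_\rho=\sup_{|v|\le\rho}\Delta(y,\mu(t);v)$ and $\omega_\rho=\sup_{|v|\le\rho}|\psi(y,\mu(t)+v)-\psi(y,\mu(t))|$. For small $\rho$,
\begin{equation}\label{eq:margin}
P\Delta_\rho\le C\rho^2,\qquad P\omega_\rho\le C\rho .
\end{equation}
\end{lemma}

\begin{proof}
Let $L$ be the left side of~\eqref{eq:EL}. Since $\Delta\ge0$, we have $0\le f_\infty(\mu+r\nu)-f_\infty(\mu)\le rL+Cr^2$ for small $r$ of either sign. Hence $L=0$, and~\eqref{eq:exact} follows. For a small constant $\nu=v$, \eqref{eq:exact} gives $P\Delta(y,\mu(t);v)\le|v|^2$. By convexity, $\Delta_\rho$ is at most the sum of the values of $\Delta$ at the vertices of $[-\rho,\rho]^{kd}$. This proves the first bound. Every subgradient at a point $|v|\le\rho$ has length at most $\Delta_{2\rho}/\rho$. Hence $\omega_\rho\le2\rho+\Delta_{2\rho}/\rho$, which proves the second.
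\end{proof}

For such a $\mu$ and $r>0$ put
\[
Q_r(\nu)=r^{-2}\big(f_\infty(\mu+r\nu)-f_\infty(\mu)\big),\qquad S_r=Q_r-\lambda J .
\]
By~\eqref{eq:exact}, $Q_r(\nu)\le C\|\nu\|^2$. The bound on subgradients shows that, for each $M$ and all small $r$,
\begin{equation}\label{eq:lip}
|S_r(\nu)-S_r(\tilde\nu)|\le CM\|\nu-\tilde\nu\|_\infty\qquad\text{if }\|\nu\|_\infty,\|\tilde\nu\|_\infty\le M.
\end{equation}

\begin{mydef}
A \emph{null direction} of $\mu$ is a nonzero $\nu\in\cH$ with $\liminf_{r\to0^+}Q_r(\nu)=0$. We call $\mu$ \emph{nondegenerate} if it has no null direction.
\end{mydef}

\begin{lemma}\label{lem:growth}
A local minimizer $\mu$ is nondegenerate if and only if $f_\infty(\mu+\nu)-f_\infty(\mu)\ge\kappa\|\nu\|^2$ for some $\kappa>0$ and all small $\nu$.
\end{lemma}

\begin{proof}
The inequality excludes null directions. If it fails, there are $r_m\to0$ and $\|\nu_m\|=1$ with $Q_{r_m}(\nu_m)\to0$. We may assume that $\nu_m\to\nu$ weakly and uniformly. By~\eqref{eq:lip}, $S_{r_m}(\nu_m)-S_{r_m}(\nu)\to0$. If $\nu=0$ this forces $J(\nu_m)\to0$, contradicting $\|\nu_m\|=1$. So $\nu\ne0$, and weak lower semicontinuity of $J$ gives $Q_{r_m}(\nu)\to0$.
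\end{proof}

\subsection{The Hessian of the Distortion}

For $a\in\cD$ let $V_j$ be the closed Voronoi cell of $a_j$, let $F_{jl}=V_j\cap V_l$, and let $S$ be $(d-1)$-dimensional Hausdorff measure. The following formula goes back to Pollard~\cite[Lemma~C]{P82}; see also~\cite{LP}.

\begin{lemma}\label{lem:hess}
Let $w$ be continuous with $|w(y)|\le C(1+|y|)^{-\beta}$, where $\beta>d+2$. Then $W(a)=\int g(y,a)w(y)\dd y$ is $C^2$ on $\cD$, its gradient is $\int\psi(y,a)w(y)\dd y$, and
\begin{equation}\label{eq:hess}
\tfrac12\nabla^2W(a)[v,v]=\sum_j|v_j|^2\int_{V_j}w\dd y-\sum_{j<l}\int_{F_{jl}}\frac{\big((y-a_j)\cdot v_j-(y-a_l)\cdot v_l\big)^2}{|a_j-a_l|}\,w\dd S .
\end{equation}
If $w$ depends continuously on a parameter, with the same bound, these derivatives are jointly continuous.
\end{lemma}

\begin{proof}
Dominated convergence gives the gradient. If $a$ moves with velocity $v$, the face $F_{jl}$ moves out of $V_j$ with normal velocity $((y-a_j)\cdot v_j-(y-a_l)\cdot v_l)/|a_j-a_l|$. The bisectors between $a_j$ and the other points are distinct hyperplanes, so they meet in $S$-null sets. For compactly supported $w$, differentiating the integrals over the moving polyhedra $V_j$ gives~\eqref{eq:hess}, and dominated convergence gives continuity. The general case follows by truncation, because the tails of all the integrals tend to zero locally uniformly in $a$.
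\end{proof}

From now on $W(t,a)=\int g(y,a)\phi(t,y)\dd y$. The proof of~\cite[Lemma~4.5]{TJ} treats the contribution of the cell boundaries as negligible. By~\eqref{eq:hess} it is not, and we use no result of~\cite{TJ} below.

\subsection{Empirical Processes}

We use three standard facts.
\begin{itemize}
\item[(E1)] The unit ball of $\cH$ can be covered by $\exp(Cu^{-1/s})$ balls of radius $u$ in the supremum norm~\cite{BS}.
\item[(E2)] A class $\mathcal F$ with envelope $F$ and $L^2(P)$ bracketing numbers $N_{[\,]}(u)$ satisfies \cite[Corollary~19.35]{vdV}
\[
\E\sup_{h\in\mathcal F}|\G_nh|\le C\int_0^{\|F\|_{L^2(P)}}\sqrt{1+\log N_{[\,]}(u)}\dd u .
\]
\item[(E3)] Let $q>1$. Suppose that $f_\infty(\mu+\nu)-f_\infty(\mu)\ge\kappa\|\nu\|^q$ for small $\nu$, and that $\E\sup_{\|\nu\|\le r}|\G_n(g_{\mu+\nu}-g_\mu)|\le Cr$ for small $r$ and all $n$. If $f_n(\mu^n)\le f_n(\mu)$ and $\mu^n\to\mu$ in probability, then $\|\mu^n-\mu\|=O_p(n^{-1/(2q-2)})$ \cite[Theorem~5.52]{vdV}.
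\end{itemize}

\section{Strong Convergence and Separation}\label{sec:conv}

Each theorem will specify which of the following conditions it needs.

\begin{assumptions}\leavevmode
\begin{enumerate}
\item The data follow~\eqref{eq:model} with $\mu^\dagger$ bounded and all $p_j>0$. The density $\phi_0$ is positive and has a finite second moment.
\item The functions $\mu^\dagger,\phi_T,\phi_0$ are continuous, and $\phi_0(y)\le C(1+|y|)^{-\beta}$ for some $\beta>d+2$.
\item The density $\phi_T$ is positive on $[0,1]$.
\item The density $\phi_0$ extends holomorphically to a tube $\{z\in\mathbb C^d:|\mathrm{Im}\,z|<\rho_0\}$, on which $|\phi_0(z)|\le C(1+|z|)^{-\beta}$ for some $\beta>d+2$.
\end{enumerate}
\end{assumptions}

Assumption~3 ensures that data are available near any time at which tracks might collide. Assumption~4 is used only in Section~\ref{sec:gen}. It holds for nondegenerate Gaussians and their finite mixtures, and for Student laws with more than two degrees of freedom. It also holds for any noise satisfying Assumption~2 once an arbitrarily small independent Gaussian is added. The true tracks are allowed to meet.

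Let $\cM_\delta$ be the set of minimizers of $f_\infty$ on $\Theta_\delta$. The two results of this section are proved in the subsections that follow.

\begin{theorem}\label{thm:conv}
Let Assumption~1 hold and let $\delta\ge0$. Then $\cM_\delta$ is nonempty and compact in $\cH$. With probability one, $f_n$ attains its minimum on $\Theta_\delta$ for all large $n$, and every sequence $\mu^n\in\Theta_\delta$ with $f_n(\mu^n)-\inf_{\Theta_\delta}f_n\to0$ satisfies $\inf_{\mu\in\cM_\delta}\|\mu^n-\mu\|\to0$.
\end{theorem}

\begin{theorem}\label{thm:sep}
Let Assumptions~1--3 hold.
\begin{itemize}
\item[(i)] If $d\ge2$ or $s=1$, no element of $\cM_0$ has a collision. There is a $\delta^*>0$ such that, almost surely for all large $n$, every minimizer of $f_n$ on $\cH$ lies in $\Theta_{\delta^*}$.
\item[(ii)] If $d=1$ and several tracks of $\mu\in\cM_0$ pass through a point, then the tracks through that point do not all have the same slope there.
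\item[(iii)] If $d=1$ and $s\ge2$, then for every $k$ and $\lambda$ there is a model with Gaussian noise in which, almost surely for all large $n$, every minimizer of $f_n$ on $\cH$ has a collision.
\end{itemize}
\end{theorem}

\subsection{Compactness}

As in~\cite{P81,Lem,TJ}, we show that a track which escapes to infinity is wasted.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Almost surely, $P_n\Rightarrow P$ and $f_n\to f_\infty$ at every term of a fixed minimizing sequence for $f_\infty$. On this event $\limsup f_n(\mu^n)\le\inf_{\Theta_\delta}f_\infty<\infty$, so $J(\mu^n)$ is bounded.

Every subsequence has a further subsequence with the following property, for some index set $A$. For $j\in A$, $\mu_j^n\to\mu_j$ weakly and uniformly. For $j\notin A$, $\|\mu_j^n\|\to\infty$ and $\mu_j^n/\|\mu_j^n\|\to q_j$ weakly and uniformly. As $J(\mu^n)$ is bounded, $q_j$ is a polynomial with $\|q_j\|_{L^2}=1$. Write $\mu_A=(\mu_j)_{j\in A}$, with $g_{\mu_A}=\infty$ if $A$ is empty.

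Let $0\le\chi\le1$ be continuous, with compact support in the set of $(t,y)$ where no $q_j(t)$ vanishes. This set has full $P$-measure. On the support of $\chi$ we have $g_{\mu^n}\to g_{\mu_A}$ uniformly, so $\liminf P_ng_{\mu^n}\ge P(\chi g_{\mu_A})$. Letting $\chi$ increase to one gives
\begin{equation}\label{eq:lsc}
Pg_{\mu_A}+\lambda J(\mu_A)\le Pg_{\mu_A}+\lambda\limsup J(\mu^n)\le\inf_{\Theta_\delta}f_\infty .
\end{equation}
In particular $A$ is nonempty. If $|A|<k$, complete $\mu_A$ by constant tracks far from $\mu_A$ and from each other. The result lies in $\Theta_\delta$ and has the same penalty. Its data term is strictly smaller because $\phi_0>0$. This contradicts~\eqref{eq:lsc}.

Hence $|A|=k$, $\mu\in\cM_\delta$, and equality holds in~\eqref{eq:lsc}. Thus $J(\mu^n)\to J(\mu)$ and the convergence is strong. This proves the last assertion. The same argument with $P$ in place of $P_n$ shows that $\cM_\delta$ is nonempty and compact. Finally, the sets $\{f_n\le\inf_{\Theta_\delta}f_n+1/n\}\cap\Theta_\delta$ must be bounded for large $n$. Since $f_n$ is weakly lower semicontinuous and $\Theta_\delta$ is weakly closed, the minimum is attained.
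\end{proof}

\subsection{Collisions}

For a local minimizer $\mu$ define
\[
K_r(t)=r^{-2}\sum_v\int\Delta(y,\mu(t);rv)\,\phi(t,y)\dd y,
\]
where $v$ runs over the $2kd$ signed coordinate vectors. By~\eqref{eq:margin},
\begin{equation}\label{eq:Kr}
\int_0^1K_r(t)\dd t\le C\qquad\text{for small }r .
\end{equation}

\begin{lemma}\label{lem:coll}
Under Assumption~1, the collision times of a local minimizer $\mu$ have $\phi_T$-measure zero. If Assumption~2 also holds, then
\[
K(t)=\sum_{j<l}\frac1{|\mu_j(t)-\mu_l(t)|}\int_{F_{jl}}|y-\mu_j(t)|^2\phi(t,y)\dd S
\]
is integrable over the remaining times.
\end{lemma}

\begin{proof}
Suppose that $a=\mu(t)$ has $a_j=a_l=x$ with $j\ne l$, and let $v$ move $a_j$ in a coordinate direction $e$. For $y$ near $x$ we have $g(y,a)=|y-x|^2$ and $g(y,a\pm rv)\le\min\{|y-x|^2,|y-x\mp re|^2\}$. Therefore
\[
\Delta(y,a;rv)+\Delta(y,a;-rv)\ge2r|(y-x)\cdot e| ,
\]
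and $K_r(t)\to\infty$ if $\phi_T(t)>0$. If instead $\mu(t)\in\cD$ and Assumption~2 holds, \eqref{eq:hess} gives $\lim_{r\to0}K_r(t)\ge K(t)$. Both claims follow from~\eqref{eq:Kr} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $\mu\in\cM_0$. By~\eqref{eq:EL},
\begin{equation}\label{eq:ode}
2\lambda(-1)^s\nabla^{2s}\mu(t)=-\int\psi(y,\mu(t))\phi(t,y)\dd y .
\end{equation}
The right side is bounded, so $\mu$ has a Lipschitz derivative. Suppose that $A=\{j:\mu_j(t_0)=x\}$ has at least two elements. Choose $\rho>0$ so that all other $\mu_j(t_0)$ are more than $10\rho$ from $x$. For $t$ near $t_0$ write $a=\mu(t)$, and let $D\le C|t-t_0|$ be the diameter of $\{a_j:j\in A\}$.

\paragraph*{Step 1:} \textit{The case $d\ge2$.}
Let $t$ be close to $t_0$ and not a collision time, with $D<\rho/16$. Choose $j,l\in A$ with $|a_j-a_l|=D$ and translate so that $a_j=-a_l=De/2$, where $|e|=1$. Then $|a_m|\le D$ for all $m\in A$. For $z\perp e$ with $\rho/8\le|z|\le\rho/4$, consider the segment joining $z-\rho e$ to $z+\rho e$. It meets only cells with index in $A$.

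Suppose both endpoints lie in one cell $V_m$. Compare $a_m$ with $a_j$ at one end and with $a_l$ at the other, and add. This gives
\[
|z-a_m|^2+\rho^2\le|z|^2+(\rho-D/2)^2 .
\]
Hence $\rho D-D^2/4\le2z\cdot a_m\le\rho D/2$, which is false. So every such segment meets a face $F_{mm'}$ with $m,m'\in A$.

Projection along $e$ does not increase area. The parts of these faces that lie in the union of the segments therefore have total area at least $c\rho^{d-1}$. There we have $|y-a_m|\ge\rho/16$, $\phi\ge c$ and $|a_m-a_{m'}|\le D$. It follows that $K(t)\ge c/|t-t_0|$ for almost every $t$ near $t_0$, contradicting Lemma~\ref{lem:coll}.

\paragraph*{Step 2:} \textit{Proof of (ii).}
Suppose that all tracks in $A$ have the same slope at $t_0$. Then $D\le C|t-t_0|^2$, so $D\le r/4$ when $|t-t_0|\le c\sqrt r$. For such $t$, let $v$ move the largest point $a_j$, $j\in A$, upward. For $y\in[x+\rho,x+2\rho]$ and small $r$,
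\[
g(y,a)=(y-a_j)^2,\quad g(y,a+rv)\le(y-a_j-r)^2,\quad g(y,a-rv)\le(y-a_j+D)^2 .
\]
Thus $\Delta(y,a;rv)+\Delta(y,a;-rv)\ge2(y-a_j)(r-D)\ge\rho r$. So $K_r\ge c/r$ on an interval of length $c\sqrt r$, contradicting~\eqref{eq:Kr}.

\paragraph*{Step 3:} \textit{Completion of (i).}
Let $d=s=1$. Sorting the values $\mu_j(t)$ at each time preserves $g_\mu$, $J$ and the collision times, so we may assume $\mu_1\le\dots\le\mu_k$. Ordered $C^1$ functions that touch at an interior time have equal slopes. At $t=0$ and $t=1$ all slopes vanish, by the natural boundary conditions in~\eqref{eq:EL}. So (ii) excludes collisions.

In both cases of (i), compactness gives $\cM_0\subset\Theta_{2\delta^*}$ for some $\delta^*>0$. The claim about $f_n$ follows from Theorem~\ref{thm:conv}.

\paragraph*{Step 4:} \textit{Proof of (iii).}
Take $\mu_l^\dagger(t)=l(t-\frac12)$, $\phi_T=1$, $p_l=1/k$ and noise $N(0,\tau^2)$. Any minimizer $\mu^\tau$ has $f_\infty(\mu^\tau)\le f_\infty(\mu^\dagger)\le\tau^2$. Since $g(x,a)\le2g(x+\epsilon,a)+2\epsilon^2$, both $J(\mu^\tau)$ and $\sum_l\int g(\mu_l^\dagger,\mu^\tau)\dd t$ tend to zero with $\tau$.

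Extract a subsequence as in the proof of Theorem~\ref{thm:conv}. Each track either converges uniformly to a polynomial or diverges at all but finitely many times. By Fatou's lemma, for almost every $t$ each $\mu_l^\dagger(t)$ is the value of a limit polynomial. The limits are therefore exactly the $k$ lines $\mu^\dagger_l$. Hence, for small $\tau$, every element of $\cM_0$ has two tracks whose strict order at $t=0$ is reversed at $t=1$. This is an open condition, so Theorem~\ref{thm:conv} transfers it to the minimizers of $f_n$.
\end{proof}

\section{Rates and Asymptotic Normality}\label{sec:rate}

In this section $\mu^\infty\in\cM_\delta$ is an interior point of $\Theta_\delta$, and $\mu^n$ are measurable minimizers of $f_n$ on $\Theta_\delta$ that converge to $\mu^\infty$ in probability. The interior condition is automatic for $\delta=0$. It gives the stationarity~\eqref{eq:EL}, which is also used in~\cite{TJ}. The quotients $Q_r$ are taken at $\mu^\infty$. We give the three results first, and prove them after some lemmas.

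\begin{theorem}\label{thm:rate}
Under Assumption~1 the following are equivalent:
\begin{itemize}
\item[(a)] $\mu^\infty$ is nondegenerate;
\item[(b)] $\|\mu^n-\mu^\infty\|=O_p(n^{-1/2})$;
\item[(c)] $\|\mu^n-\mu^\infty\|_{(H^\sigma)^k}=O_p(n^{-1/2})$ for every $\sigma<2s-\frac12$.
\end{itemize}
In all cases, $\mu^n-\mu^\infty\notin(H^{2s-1/2})^k$ with probability tending to one.
\end{theorem}

We call $\mu$ \emph{simple} if it has no collisions, or if $d=1$, $s\ge2$, and every collision is a \emph{crossing}: exactly two tracks $j,l$ meet at a point $x$, at a time $t_0\in(0,1)$, with different slopes. There are then finitely many crossings. For each one let $V$ be the Voronoi cell of $x$ among the values $\mu_1(t_0),\dots,\mu_k(t_0)$. For a simple $\mu$ define
\begin{equation}\label{eq:Q}
\begin{split}
Q(\nu)={}&\lambda J(\nu)+\frac12\int_0^1\nabla_a^2W(t,\mu(t))[\nu(t),\nu(t)]\dd t\\
&-\sum_{\text{crossings}}\frac{(\nu_j(t_0)-\nu_l(t_0))^2}{|\mu_j'(t_0)-\mu_l'(t_0)|}\int_V|y-x|\,\phi(t_0,y)\dd y .
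\end{split}
\end{equation}
Let $Z$ be the centered Gaussian element of $\cH$ with $\mathrm{Var}\langle Z,\nu\rangle=\mathrm{Var}_P(\psi_{\mu^\infty}\cdot\nu)$.

\begin{theorem}\label{thm:clt}
Let Assumptions~1 and~2 hold, and let $\mu^\infty$ be simple and nondegenerate. Then the form~\eqref{eq:Q} at $\mu^\infty$ equals $\frac12\langle\Gamma\nu,\nu\rangle$ for a bounded, self-adjoint, invertible operator $\Gamma$, and
\[
\sqrt n\,(\mu^n-\mu^\infty)\Rightarrow-\Gamma^{-1}Z\qquad\text{in }(H^\sigma)^k\text{ for every }\sigma<2s-\tfrac12 .
\]
\end{theorem}

\begin{theorem}\label{thm:slow}
Let $d=k=2$ and $\delta=0$. There is a model with Gaussian noise, $\phi_T=1$ and two distinct constant tracks such that the following holds for all $s$ and $\lambda$. The minimizer $\mu^\infty$ is unique up to labels and, after relabeling, $\|\mu^n-\mu^\infty\|$ is $O_p(n^{-1/6})$ but not $o_p(n^{-1/6})$.
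\end{theorem}

This model satisfies Assumptions~1--4 of~\cite{TJ}, and by Theorem~\ref{thm:sep} the conclusion also holds for small $\delta>0$.

We begin by linearizing the empirical process, as in~\cite{P82}. Define $Z_n\in\cH$ by $\langle Z_n,\nu\rangle=\G_n(\psi_{\mu^\infty}\cdot\nu)$. Point evaluation is bounded on $\cH$, so $Z_n$ is a normalized sum of centered, square integrable, i.i.d.\ elements of $\cH$. Hence $\E\|Z_n\|^2\le C$, and $Z_n\Rightarrow Z$ by the central limit theorem in Hilbert space.

\begin{lemma}\label{lem:lin}
Under Assumption~1, as $r\to0$,
\[
\sup_n\E\sup_{\|\nu\|\le r}\big|\G_n(g_{\mu^\infty+\nu}-g_{\mu^\infty})-\langle Z_n,\nu\rangle\big|=o(r).
\]
Consequently, for any $r_n\to0$ and uniformly over bounded sets of $\nu$,
\begin{equation}\label{eq:local}
\frac{\sqrt n}{r_n}\big(f_n(\mu^\infty+r_n\nu)-f_n(\mu^\infty)\big)=\sqrt n\,r_nQ_{r_n}(\nu)+\langle Z_n,\nu\rangle+o_p(1).
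\end{equation}
\end{lemma}

\begin{proof}
For $\|\nu\|\le1$ put
\[
h_\nu=r^{-1}(g_{\mu^\infty+r\nu}-g_{\mu^\infty})-\psi_{\mu^\infty}\cdot\nu=r|\nu|^2-r^{-1}\Delta(y,\mu^\infty(t);r\nu(t)).
\]
For $r\le1$ we have $|h_\nu-h_{\tilde\nu}|\le C(1+|y|)\|\nu-\tilde\nu\|_\infty$. By (E1), this class has $\log N_{[\,]}(u)\le Cu^{-1/s}$ uniformly in $r$. An envelope is $\min\{C(1+|y|),\,Cr+r^{-1}\Delta_{Cr}\}$. It tends to zero in $L^1(P)$ by~\eqref{eq:margin}, and hence in $L^2(P)$ by dominated convergence. Now apply (E2).
\end{proof}

\begin{lemma}\label{lem:lower}
Let Assumption~1 hold and let $\nu$ be a null direction. Suppose that, along a subsequence, $r_n\to0$, $\nu_n\to\nu$ and $\sqrt n\,r_nQ_{r_n}(\nu_n)\to0$. Then $\|\mu^n-\mu^\infty\|$ is not $o_p(r_n)$ along that subsequence.
\end{lemma}

\begin{proof}
We first show that $\langle Z,\nu\rangle$ has positive variance. Otherwise $\psi_{\mu^\infty}\cdot\nu$ is $P$-almost surely constant. By Lemma~\ref{lem:coll}, for $\phi_T$-almost every $t$ this function equals $2(\mu^\infty_j(t)-y)\cdot\nu_j(t)$ on a nonempty open set of $y$, for each $j$. So $\nu=0$ for $\phi_T$-almost every $t$, and $Q_r(\nu)=\lambda J(\nu)$. As $\nu$ is a null direction, $J(\nu)=0$. Then $\nu$ is a polynomial with infinitely many zeros, contradicting $\nu\ne0$.

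Now suppose that $\|\mu^n-\mu^\infty\|=o_p(r_n)$. At the point $(\mu^n-\mu^\infty)/r_n$ the right side of~\eqref{eq:local} is at least $-o_p(1)$. Minimality of $\mu^n$ gives the same bound at $\nu_n$. Hence $\langle Z_n,\nu\rangle\ge-o_p(1)$, which is impossible for a sequence with a nondegenerate centered normal limit.
\end{proof}

\begin{lemma}\label{lem:second}
If Assumptions~1 and~2 hold and $\mu^\infty$ is simple, then $Q$ is a bounded quadratic form and $Q_r\to Q$ uniformly on bounded subsets of $\cH$.
\end{lemma}

\begin{proof}
By~\eqref{eq:lip} and compactness of the embedding into $C^0$, pointwise convergence suffices. Write $\mu=\mu^\infty$. Without collisions the claim follows from Lemma~\ref{lem:hess}, Taylor's theorem and~\eqref{eq:EL}.

Let $d=1$ and $s\ge2$. For a permutation $\pi$ and any $a\in\R^k$ put
\[
W^\pi(t,a)=\sum_{i=1}^k\int_{m_{i-1}}^{m_i}(y-a_{\pi(i)})^2\phi(t,y)\dd y,\qquad m_i=\tfrac12(a_{\pi(i)}+a_{\pi(i+1)}),
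\]
with oriented integrals, $m_0=-\infty$ and $m_k=\infty$. Then $W=W^\pi$ whenever $\pi$ sorts $a$. On differentiating, the boundary terms cancel, so $\partial W^\pi/\partial a_{\pi(i)}=2\int_{m_{i-1}}^{m_i}(a_{\pi(i)}-y)\phi\dd y$. Thus $W^\pi$ is $C^2$ on all of $\R^k$, with jointly continuous derivatives, and $Q$ is bounded.

Let $\pi(t)$ sort $\mu(t)$. If $W(t,\mu+r\nu)$ is replaced by $W^{\pi(t)}(t,\mu+r\nu)$, Taylor's theorem and~\eqref{eq:EL} give the first line of~\eqref{eq:Q}. It remains to compute the error of this replacement.

Since $\nu\in C^1$, the orders of $\mu$ and $\mu+r\nu$ differ only within $O(r)$ of a crossing, and only by exchange of the crossing pair $j,l$. Let $\pi$ place $j$ directly below $l$, and let $\pi'$ exchange them. The difference $W^{\pi'}-W^\pi$ vanishes on $\{a_j=a_l\}$. Its $a_j$-derivative at $(t_0,\mu(t_0))$ is $-2I$, where $I=\int_V|y-x|\phi(t_0,y)\dd y$. So where the pair is exchanged the error is $-(2I+o(1))|a_j-a_l|$, with $a=\mu(t)+r\nu(t)$. The integral of $|a_j-a_l|$ over these times is
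\[
\frac{r^2(\nu_j(t_0)-\nu_l(t_0))^2}{2|\mu_j'(t_0)-\mu_l'(t_0)|}+o(r^2).
\]
Simultaneous crossings involve disjoint pairs, which can be exchanged one at a time. Summing gives the second line of~\eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Lemmas~\ref{lem:growth} and~\ref{lem:lin} and (E3) show that (a) implies (b).

Suppose that (a) fails, so that $Q_{r_m}(\nu)\to0$ for some $\nu\ne0$ and $r_m\to0$. Choose $n_m$ such that $\sqrt{n_m}\,r_m\to\infty$ slowly enough that $\sqrt{n_m}\,r_mQ_{r_m}(\nu)\to0$. Then (b) would give $\|\mu^{n_m}-\mu^\infty\|=o_p(r_m)$, contradicting Lemma~\ref{lem:lower}.

Clearly (c) implies (b). Assume (b) and put $h_n=\sqrt n(\mu^n-\mu^\infty)$. With probability tending to one, $\mu^n$ is interior to $\Theta_\delta$ and satisfies~\eqref{eq:EL} for $P_n$. Subtracting the two equations gives, for smooth $\eta$ with compact support in $(0,1)$,
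\[
2\lambda(\nabla^sh_n,\nabla^s\eta)_{L^2}=-\G_n(\psi_{\mu^\infty}\cdot\eta)-\sqrt n\,P_n\big((\psi_{\mu^n}-\psi_{\mu^\infty})\cdot\eta\big).
\]
Fix $\gamma\in(\frac12,1)$, so that $H^\gamma$ embeds in $C^0$. The first functional on the right has bounded second moment in $H^{-\gamma}$, by the argument used for $Z_n$. On the event $\|h_n\|_\infty\le M$, the second is at most $\|\eta\|_\infty\sqrt n\,P_n\omega_{M/\sqrt n}$ in absolute value. By~\eqref{eq:margin}, $\sqrt n\,\E P_n\omega_{M/\sqrt n}\le CM$ for large $n$. So $\nabla^{2s}h_n$ is $O_p(1)$ in $H^{-\gamma}$. The inequality $\|h\|_{H^{2s-\gamma}}\le C(\|\nabla^{2s}h\|_{H^{-\gamma}}+\|h\|_{L^2})$ now gives (c).

For the last assertion, \eqref{eq:EL} shows that $\nabla^{2s-1}\mu^\infty$ is continuous, while $\nabla^{2s-1}\mu^n$ is a step function with a jump of size $|\psi_{\mu^n}(t_i,y_i)|/(2\lambda n)$ at $t_i$. We have $P_n|\psi_{\mu^n}|^2=4P_ng_{\mu^n}\to4Pg_{\mu^\infty}>0$ in probability, so with probability tending to one some jump is nonzero. A function with a jump discontinuity is not in $H^{1/2}$.
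\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Lemmas~\ref{lem:growth} and~\ref{lem:second} give $Q\ge\kappa\|\cdot\|^2$, so $\Gamma$ is invertible. Both $h_n=\sqrt n(\mu^n-\mu^\infty)$ and $h_n^*=-\Gamma^{-1}Z_n$ are $O_p(1)$. Use~\eqref{eq:local} with $r_n=n^{-1/2}$, Lemma~\ref{lem:second} and the minimality of $\mu^n$ to obtain
\[
Q(h_n-h_n^*)=Q(h_n)+\langle Z_n,h_n\rangle-Q(h_n^*)-\langle Z_n,h_n^*\rangle\le o_p(1).
\]
Hence $h_n\Rightarrow-\Gamma^{-1}Z$ in $\cH$. By Theorem~\ref{thm:rate}(c) and the compact embeddings between Sobolev spaces, $h_n$ is asymptotically tight in $(H^\sigma)^k$ for each $\sigma<2s-\frac12$. The convergence therefore holds in these spaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Let $\zeta$ equal $3$ with probability $\frac1{10}$ and $-\frac13$ otherwise. It has mean $0$, variance $1$ and $\kappa_4:=\E\zeta^4-3>0$. For small $m>0$ take
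\[
y=m\zeta e_1+\epsilon,\qquad\epsilon\sim N\big(0,\mathrm{diag}(1-m^2,1)\big).
\]
This is~\eqref{eq:model} with two constant tracks. The vector $y$ has mean zero and identity covariance, and $W$ does not depend on $t$. Write a pair of centers as $a_i=z+\alpha_ie$, where $|e|=1$ and $z\perp e$. Then
\[
W(a)=1+|z|^2+D_\tau(\alpha),\qquad D_\tau(\alpha)=\E\min_i(X_\tau-\alpha_i)^2,
\]
where $\tau=m\,e\cdot e_1$, $X_\tau=\tau\zeta+\sqrt{1-\tau^2}N$ and $N$ is standard normal.

The optimal two-point quantizer of $N$ is unique~\cite{Kie}. It is $\alpha^*=(-c_0,c_0)$ up to order, where $c_0=\sqrt{2/\pi}$. For $\alpha=(x-h,x+h)$ near $\alpha^*$,
\[
D_0(\alpha)=1+x^2+h^2-2h\,\E|N-x|=D_0(\alpha^*)+(h-c_0)^2+(1-c_0^2)x^2+O(|\alpha-\alpha^*|^3).
\]
Let $w$ be the standard normal density. By Taylor expansion in $\tau$, the density of $X_\tau$ is
\[
w-\tfrac16\tau^3\,\E\zeta^3\,w'''+\tfrac1{24}\tau^4\kappa_4\,w''''+O(|\tau|^5)\qquad\text{in }L^1((1+x^2)\dd x).
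\]
Thus $D_\tau=D_0+\tau^3A_3+\tau^4A_4+O(|\tau|^5)$ near $\alpha^*$, with $A_3$ and $A_4$ Lipschitz. The loss at $\alpha^*$ is the even function $x^2-2c_0|x|+c_0^2$, so $A_3(\alpha^*)=0$. Since $\int|x|w''''\dd x=2w''(0)=-c_0$, we get $A_4(\alpha^*)=\kappa_4/(6\pi)>0$. For $(\alpha,\tau)$ near $(\alpha^*,0)$ it follows that
\[
D_\tau(\alpha)-D_0(\alpha^*)\ge c\,(|\alpha-\alpha^*|^2+\tau^4),\qquad D_\tau(\alpha^*)-D_0(\alpha^*)\le C\tau^4 .
\]
Outside any neighborhood of the two orderings of $\alpha^*$, $D_0-D_0(\alpha^*)$ is bounded below by a positive constant. Also $|\sqrt{D_\tau}-\sqrt{D_0}|\le(\E|X_\tau-N|^2)^{1/2}\le C|\tau|$ for all $\alpha$. So for small $m$ the only minimizers of $W$ are the two orderings of $a^*=(-c_0e_2,c_0e_2)$, and $W(a)-W(a^*)\ge c|a-a^*|^4$ near $a^*$.

Hence $\mu^\infty\equiv a^*$ up to labels, and Theorem~\ref{thm:conv} gives consistency. For small $\nu$,
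\[
f_\infty(\mu^\infty+\nu)-f_\infty(\mu^\infty)\ge c\|\nu\|_{L^2}^4+\lambda J(\nu)\ge c\|\nu\|^4 .
\]
The upper bound follows from (E3) with $q=4$.

Rotating $a^*$ through an angle $r$ gives $a^*+r\nu_r$, where $\nu_r\to\nu\ne0$ and $Q_r(\nu_r)\le Cr^2$. By~\eqref{eq:lip}, $\nu$ is a null direction. An error of order $o_p(n^{-1/6})$ would be $o_p(r_n)$ for some $r_n=o(n^{-1/6})$. Then $\sqrt n\,r_n^3\to0$, contradicting Lemma~\ref{lem:lower}.
\end{proof}

\section{Almost Every Set of Tracks}\label{sec:gen}

We now fix $\phi_0,\phi_T,p,s,\lambda$ and let the true tracks vary in $\mathcal C=C([0,1];\R^{kd})$.

\begin{mydef}
A \emph{diffuse law} on $\mathcal C$ is the law of an almost surely uniformly convergent series $\theta_0+\sum_{i\ge1}\xi_i\theta_i$. Here $\theta_i\in\mathcal C$, the span of $\{\theta_i\}_{i\ge1}$ is dense in $L^2$, and the $\xi_i$ are independent real random variables with Lebesgue densities.
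\end{mydef}

Independent Brownian or integrated Brownian tracks about any continuous mean are examples. One may also take the $\theta_i$, $i\ge1$, to be very small multiples of the monomials in each coordinate, with $\xi_i$ uniform on $[-1,1]$. A property that holds almost surely for every diffuse law therefore holds on a dense subset of each space $C^m$ or $H^m$, $m\ge1$.

\begin{theorem}\label{thm:main}
Let $\phi_0$, $\phi_T$ and $p$ satisfy Assumptions~1--4, and fix any diffuse law. For almost every $\mu^\dagger$, the minimizer $\mu^\infty$ of $f_\infty$ on $\cH$ is unique up to labels, simple and nondegenerate. For such $\mu^\dagger$, the minimizers $\mu^n$ of $f_n$ on $\cH$, labeled so as to be closest to $\mu^\infty$, converge to $\mu^\infty$ in $\cH$ almost surely, and
\[
\sqrt n\,(\mu^n-\mu^\infty)\Rightarrow-\Gamma^{-1}Z\qquad\text{in }(H^\sigma)^k\text{ for every }\sigma<2s-\tfrac12 .
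\]
\end{theorem}

By Theorem~\ref{thm:slow}, ``almost every'' cannot be replaced by ``every''. By Theorem~\ref{thm:rate}, the range of $\sigma$ cannot be enlarged.

We write $b$ for $\mu^\dagger$ and $f_b$ for the corresponding $f_\infty$. With $u(x,a)=\int g(y,a)\phi_0(y-x)\dd y$ we have
\[
W(t,a)=\phi_T(t)\sum_lp_l\,u(b_l(t),a).
\]
We will show that a degenerate or nonunique minimizer typically forces a first derivative in $x$, of $\nabla_au\cdot\nu$ or of a difference of two values of $u$, to vanish along $b_1$. Together with the Euler--Lagrange equation this is an overdetermined system, and for almost every $b$ it has no solution.

\subsection{The Smoothed Loss}

\begin{lemma}\label{lem:inj}
Let $h:\R^d\to\R$ be affine on each open cell of a finite hyperplane arrangement. Let $\epsilon$ have a density and a finite first moment. If $\E h(x+\epsilon)=0$ for all $x$, then $h=0$ almost everywhere.
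\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $e$ be a recession direction of an unbounded cell. For almost every $y$ and all $R\ge C(1+|y|)$, the point $y+Re$ lies in a cell determined by the projection of $y$ onto $e^\perp$. For such $R$ we have $h(y+Re)=Rh_1(y)+h_0(y)$, where $h_1$ is a piecewise constant function of that projection.

For $R\ge1$, $|h(y+Re)|/R\le C(1+|y|)$. Dominated convergence gives $\E h_1(x+\epsilon)=0$, so $h_1=0$ by induction. Then $h_0$ is a piecewise affine function of the projection, and $|h(y+Re)|\le C(1+|y|)$ for all $R\ge0$. The same argument gives $h_0=0$. On the chosen cell $h=h_0$, so $h$ vanishes there.

Thus $h$ has bounded support and its Fourier transform is entire. This transform vanishes near the origin, where the characteristic function of $\epsilon$ is nonzero. Hence $h=0$.
\end{proof}

\begin{lemma}\label{lem:u}
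Let Assumption~4 hold.
\begin{itemize}
\item[(i)] The functions $u$ and $\nabla_au$, all their $x$-derivatives, and $\nabla_a^2u$ are locally Lipschitz on $\R^d\times\cD$.
\item[(ii)] Let $a,\tilde a\in\cD$ not be permutations of each other, and let $v\ne0$. Then $u(\cdot,a)-u(\cdot,\tilde a)$ and $\nabla_au(\cdot,a)\cdot v$ are real analytic and not constant.
\end{itemize}
\end{lemma}

\begin{proof}
By Cauchy's estimates every derivative of $\phi_0$ is $O((1+|y|)^{-\beta})$. Derivatives in $x$ fall on $\phi_0$, so Lemma~\ref{lem:hess} gives (i) except for $\nabla_a^2u$.

To treat $\nabla_a^2u$, parametrize each bisector locally by an affine isometry that depends smoothly on $a$. Every integral in~\eqref{eq:hess} then has the form
\[
\int_{\R^m}w(z;x,a)\prod_i\mathbb I_{\ell_i(z;a)\ge0}\dd z,\qquad m\in\{d-1,d\}.
\]
The $\ell_i$ are affine in $z$ with coefficients smooth in $a$. None is identically zero, since the bisectors involved are distinct. With $\beta'=\beta-d-2>0$ we have, locally in $(x,a)$,
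\[
|w|\le C(1+|z|)^{-m-1-\beta'},\qquad|\nabla_{x,a}w|\le C(1+|z|)^{-m-\beta'} .
\]
The second bound is integrable and controls the change in $w$. If $a$ moves by $\tau$, an indicator can change only where $|\ell_i|\le C\tau(1+|z|)$. By scaling, this set meets the ball of radius $R\ge1$ in measure at most $C\tau R^{m+1}$. Summing the first bound over dyadic shells gives a change of at most $C\tau$. This proves (i).

The functions in (ii) extend holomorphically to the tube, so they are analytic. If one were constant, Lemma~\ref{lem:inj} would show that $g(\cdot,a)-g(\cdot,\tilde a)$ or $\psi(\cdot,a)\cdot v$ is almost everywhere constant. In the first case the constant is zero, since both terms have minimum zero. Their zero sets then agree, which is excluded. In the second case the gradient $-2v_j$ vanishes on each $V_j$, so $v=0$.
\end{proof}

\subsection{Overdetermined Systems}

Let $\Lambda$ be the countable set of finite rational combinations of the $\theta_i$, $i\ge1$. It is dense in $L^2$. We use the following criterion.
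\begin{itemize}
\item[(F)] Let $E\subset\mathcal C$ be universally measurable and let $\eta_1,\dots,\eta_m\in\Lambda$. If $\{c\in\R^m:b+\sum c_i\eta_i\in E\}$ is Lebesgue null for every $b$, then $E$ has probability zero.
\end{itemize}
To see this, choose $N$ so that the $\eta_i$ involve only $\theta_1,\dots,\theta_N$, and condition on $(\xi_i)_{i>N}$. By Fubini's theorem the set of $(\xi_1,\dots,\xi_N)$ leading to $E$ is Lebesgue null. All sets to which we apply (F) lie in the $\sigma$-algebra generated by projections of Borel subsets of Polish spaces, so they are universally measurable.

\begin{lemma}\label{lem:over}
Let $\Omega\subset\R^q$ be open. Let $\Phi:[0,1]\times\R^{kd}\times\Omega\to\R^q$ be continuous, and locally Lipschitz in its last two arguments uniformly in $t$. Let $G:\R^d\times\Omega\to\R$ have locally Lipschitz $x$-derivatives of all orders, and let each $G(\cdot,X)$ be real analytic and not constant. Then, for almost every $b$, the system
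\[
X'(t)=\Phi(t,b(t),X(t)),\qquad\nabla_xG(b_1(t),X(t))=0
\]
has no solution $X$ with values in $\Omega$ on any nontrivial interval.
\end{lemma}

\begin{proof}
Suppose there is a solution. By analyticity some $x$-derivative of $G$ of positive order is not identically zero along it. Take one of least order; this order is at least two. Write it as $\partial_{x_i}\tilde G$, where $\tilde G$ is an $x$-derivative of $G$ that vanishes along the solution. There are then a compact rational interval $I=[t_1,t_2]$ and a compact rational box in $\R^{kd}\times\Omega$ such that $(b(t),X(t))$ stays in the box for $t\in I$, and $\partial_{x_i}\tilde G\ne0$ on the box.

There are countably many choices of $\tilde G$, $i$, $I$ and the box. Fix one, and let $E$ be the set of $b$ admitting such a solution. Write $b=(b^*,\hat b)$, where $b^*$ is the $i$th coordinate of $b_1$. For two solutions $(b,X)$ and $(\tilde b,\tilde X)$, the equation $\tilde G=0$ and the mean value theorem give
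\[
|b^*-\tilde b^*|\le C\big(|\hat b-\hat{\tilde b}|+|X-\tilde X|\big)\qquad\text{on }I .
\]
By the differential equation, $|X'-\tilde X'|$ obeys a bound of the same form. Gronwall's inequality then gives
\[
\|b^*-\tilde b^*\|_{L^2(I)}\le C_0\big(\|\hat b-\hat{\tilde b}\|_{L^2(I)}+|X(t_1)-\tilde X(t_1)|\big).
\]
Since $\Lambda$ is dense in $L^2$, we can choose $\eta_0,\dots,\eta_q\in\Lambda$ so that each $\eta=\sum c_j\eta_j$ satisfies $\|\eta^*\|_{L^2(I)}\ge|c|$ and $C_0\|\hat\eta\|_{L^2(I)}\le|c|/2$. If $b+\sum c_j\eta_j$ and $b+\sum\tilde c_j\eta_j$ both lie in $E$, with solutions $X$ and $\tilde X$, it follows that
\[
|c-\tilde c|\le2C_0|X(t_1)-\tilde X(t_1)| .
\]
The set of such $c\in\R^{q+1}$ is therefore a Lipschitz image of a subset of $\R^q$, and is null. Now apply (F).
\end{proof}

\subsection{Uniqueness and Nondegeneracy}

Let $\mu$ minimize $f_b$, and let $T$ be the set of times in $(0,1)$ that are not collision times. It is open, and has full Lebesgue measure by Lemma~\ref{lem:coll}. For $\theta=(\theta^1,\dots,\theta^k)\in\Lambda$, $\eta\in C_c^\infty(T;\R^{kd})$ and $\nu\in\cH$ define
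\begin{align*}
L_\mu(\theta)&=\sum_lp_l\int_0^1\theta^l\cdot\nabla_xu(b_l,\mu)\,\phi_T\dd t,\\
\cB(\theta,\nu)&=\sum_lp_l\int_0^1\theta^l\cdot\nabla_x\big(\nabla_au(b_l,\mu)\cdot\nu\big)\,\phi_T\dd t,\\
\cA(\eta,\nu)&=2\lambda(\nabla^s\eta,\nabla^s\nu)_{L^2}+\int_0^1\nabla_a^2W(t,\mu)[\eta,\nu]\dd t .
\end{align*}
Fix $\theta$ and put $R_c=f_{b+c\theta}-f_b$. The function $\nabla_xu$ is locally Lipschitz on all of $\R^d\times\R^{kd}$ and is $C^1$ on $\R^d\times\cD$. The fundamental theorem of calculus and dominated convergence in $t$ give
\begin{equation}\label{eq:R}
R_c(\mu)=cL_\mu(\theta)+O(c^2),\qquad R_c(\mu+\nu)-R_c(\mu)=c\,\cB(\theta,\nu)+o(|c|\,\|\nu\|)
\end{equation}
as $(c,\nu)\to0$. They also give $|R_c(\mu+\nu)-R_c(\mu)|\le C|c|\,\|\nu\|$ for bounded $c$ and $\nu$. Taylor expansion on the support of $\eta$, together with~\eqref{eq:EL}, gives
\begin{equation}\label{eq:A}
Q_r(\nu+\eta)=Q_r(\nu)+\cA(\eta,\nu)+\tfrac12\cA(\eta,\eta)+o(1)
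\end{equation}
as $r\to0$, uniformly for bounded $\nu$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]\leavevmode
\paragraph*{Step 1:} \textit{For almost every $b$, all minimizers $\mu,\tilde\mu$ of $f_b$ have the following properties.}
\begin{itemize}
\item[(P1)] If $L_\mu=L_{\tilde\mu}$ on $\Lambda$, then $\tilde\mu(t)$ is a permutation of $\mu(t)$ whenever both lie in $\cD$.
\item[(P2)] If $\cA(\eta,\nu)=\cB(\theta,\nu)=0$ for all $\eta$ and $\theta$, then $\nu=0$. Equivalently, the functionals $\cA(\eta,\cdot)+\cB(\theta,\cdot)$ are dense in $\cH^*$.
\end{itemize}
Suppose (P1) fails. By density of $\Lambda$, $\nabla_xu(b_1,\mu)=\nabla_xu(b_1,\tilde\mu)$ at all times. On some interval $\mu(t)$ and $\tilde\mu(t)$ lie in $\cD$ and are not permutations of each other. Let $X$ collect the derivatives of $\mu$ and $\tilde\mu$ of orders $0,\dots,2s-1$, and write the two copies of~\eqref{eq:ode} as a first order system. Take $G=u(x,a)-u(x,\tilde a)$ on the open set where $a,\tilde a\in\cD$ are not permutations of each other. Lemma~\ref{lem:u} verifies the hypotheses of Lemma~\ref{lem:over}, so $b$ lies in a null set.

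Suppose (P2) fails with $\nu\ne0$. On $T$ we then have
\[
2\lambda(-1)^s\nabla^{2s}\nu=-\nabla_a^2W(t,\mu)\nu,\qquad\nabla_x\big(\nabla_au(b_1,\mu)\cdot\nu\big)=0 ,
\]
and $\nu$ has no zero on some interval in $T$. Apply Lemma~\ref{lem:over} to the derivatives of $(\mu,\nu)$, with $G=\nabla_au(x,a)\cdot v$ on $\{a\in\cD,\ v\ne0\}$. Again $b$ lies in a null set.

\paragraph*{Step 2:} \textit{For almost every $b$, all minimizers are nondegenerate and have the same $L_\mu$.}
Let $U(b)=\min f_b$. Since $g(y,a)-|y|^2$ is concave in $y$, the function $c\mapsto f_{b+c\theta}(\mu)-c^2\|\theta\|_\infty^2$ is concave for each $\mu$. So is its infimum $U(b+c\theta)-c^2\|\theta\|_\infty^2$. A concave function on $\R$ has a second order expansion almost everywhere. By (F), for almost every $b$ and all $\theta\in\Lambda$ there is a number $U_\theta$ with
\[
U(b+c\theta)=U(b)+cU_\theta+O(c^2).
\]
Let $\mu$ be any minimizer. Using $f_{b+c\theta}(\mu)\ge U(b+c\theta)$ for both signs of $c$, we get $L_\mu(\theta)=U_\theta$ from~\eqref{eq:R}.

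Now suppose $Q_{r_m}(\nu)\to0$ with $r_m\to0$. Fix $\tau\in\R$ and put $c=\tau r_m$ in the inequality $f_{b+c\theta}(\mu+r_m\nu)\ge U(b+c\theta)$. Expand by~\eqref{eq:R}, divide by $r_m^2$ and pass to the limit. The result is $\tau\cB(\theta,\nu)+C\tau^2\ge0$, with $C$ independent of $\tau$. Hence $\cB(\theta,\nu)=0$. In the same way, $Q_{r_m}(\nu+\tau\eta)\ge0$ and~\eqref{eq:A} give $\cA(\eta,\nu)=0$. By (P2), $\nu=0$.

\paragraph*{Step 3:} \textit{For almost every $b$, all minimizers are simple.}
By Theorem~\ref{thm:sep} we may assume $d=1$ and $s\ge2$. By part (ii) of that theorem it suffices to exclude collisions at $t=0$ or $t=1$, and collisions of three or more tracks.

Let $\mathcal U$ range over a countable base of balls in $\cH$, let $I$ range over the closed rational intervals in $[0,1]$ including single points, and let $A$ range over sets of indices. Let $E(\mathcal U,I,A)$ be the set of $b$ for which $f_b$ has a global minimizer in $\mathcal U$ whose tracks in $A$ all meet at some time in $I$. A subset of $\R$ has only countably many points that are isolated from the right. So by (F), almost every $b$ has this property: whenever $b\in E(\mathcal U,I,A)$ and $\theta\in\Lambda$, there are $r_m\downarrow0$ with $b+r_m\theta\in E(\mathcal U,I,A)$.

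Take such a $b$ that also satisfies Steps~1 and~2, and suppose a minimizer $\mu$ has one of the excluded collisions at $t_0$. We choose $I$, $A$ and a nonzero linear functional $\ell(\nu)$, depending only on $\nu(t_0)$, such that
\begin{equation}\label{eq:ell}
\text{if $\nu$ is bounded and the tracks in $A$ of $\mu+r\nu$ meet in $I$, then }\ell(\nu)=O(r).
\end{equation}
For an endpoint collision of $j$ and $l$, take $I=\{t_0\}$, $A=\{j,l\}$ and $\ell(\nu)=\nu_j(t_0)-\nu_l(t_0)$. For a multiple collision, take three of its tracks $A=\{i,j,l\}$ with $\mu_j'(t_0)\ne\mu_l'(t_0)$. Choose $I\ni t_0$ on which $|\mu_j-\mu_l|\ge c|t-t_0|$, and set
\[
\ell(\nu)=\big[(\mu_j'-\mu_l')(\nu_i-\nu_l)-(\mu_i'-\mu_l')(\nu_j-\nu_l)\big](t_0).
\]
A meeting time $t\in I$ has $t-t_0=O(r)$. Since $\cH$ embeds in $C^1$ and $\mu'$ is Lipschitz,
\[
(\mu_j'-\mu_l')(t_0)\,(t-t_0)+r(\nu_j-\nu_l)(t_0)=O(r^2),
\]
and the same holds with $i$ in place of $j$. Eliminating $t-t_0$ proves~\eqref{eq:ell}.

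Choose $\mathcal U\ni\mu$ so small that the growth bound of Lemma~\ref{lem:growth} holds on it. Let $\gamma>0$. By (P2) there are $\eta$ and $\theta$ such that $\tilde\ell=\cA(\eta,\cdot)+\cB(\theta,\cdot)$ satisfies $\|\tilde\ell-\ell\|_{\cH^*}\le\gamma$. Take $r_m$ as above, with corresponding minimizers $\mu^{(m)}\in\mathcal U$ of $f_{b+r_m\theta}$. Comparison with $\mu$ gives
\[
\kappa\|\mu^{(m)}-\mu\|^2\le R_{r_m}(\mu)-R_{r_m}(\mu^{(m)})\le Cr_m\|\mu^{(m)}-\mu\| .
\]
So $\mu^{(m)}=\mu+r_m(\eta+\nu_m)$ with $\nu_m$ bounded. As $\eta(t_0)=0$, \eqref{eq:ell} gives $\ell(\nu_m)\to0$.

By~\eqref{eq:R} and~\eqref{eq:A}, uniformly for bounded $\nu$,
\[
r^{-2}\big[f_{b+r\theta}(\mu+r\eta+r\nu)-f_{b+r\theta}(\mu+r\eta)\big]=Q_r(\nu)+\tilde\ell(\nu)+o(1).
\]
For $r=r_m$ the left side is minimized at $\nu_m$. There the right side is at least $\kappa\|\nu_m\|^2-\gamma\|\nu_m\|-o(1)\ge-\gamma^2/(4\kappa)-o(1)$. Using $Q_r(\nu)\le C\|\nu\|^2$ we conclude that, for every $\nu$,
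\[
-\frac{\gamma^2}{4\kappa}\le C\|\nu\|^2+\ell(\nu)+\gamma\|\nu\| ,
\]
where $C$ and $\kappa$ do not depend on $\gamma$. Letting $\gamma\to0$ gives $\ell(\nu)\ge-C\|\nu\|^2$ for all $\nu$. This forces $\ell=0$, a contradiction.

\paragraph*{Step 4:} \textit{Conclusion.}
Let $b$ satisfy Steps~1--3 and let $\mu,\tilde\mu$ be minimizers. By Step~2 and (P1), on each interval between their finitely many collision times they differ by a fixed permutation. At a crossing the $k$ pairs $(\mu_j(t),\mu_j'(t))$ are distinct and continuous in $t$, so the permutation is the same on both sides. The minimizer is therefore unique up to labels. The remaining assertions follow from Theorems~\ref{thm:conv} and~\ref{thm:clt}.
\end{proof}

\end{document}
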